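# A short proof of the Chen–Xi theorem on derived decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi gave four conditions under which two subcategories of an abelian category decompose its bounded and unbounded derived categories. They proved the conditions necessary when there are enough projectives and injectives. We give a short, self-contained proof, using only long exact sequences, the calculus of fractions and the octahedral axiom. The proof also shows that the conditions are necessary in every abelian category. Consequently a bounded derived decomposition is always an unbounded one, which answers a question of Chen and Xi.

## 1. Introduction

Let $\mathcal A$ be an abelian category and let $*\in\{b,+,-,\varnothing\}$. Subcategories are full and closed under isomorphisms. An *abelian subcategory* is a subcategory that is abelian and whose inclusion is exact.

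Following Chen and Xi [CX], a pair $(\mathcal X,\mathcal Y)$ of subcategories is a **$D^*$-decomposition** of $\mathcal A$ if the following hold.

- **(D1)** $\mathcal X$ and $\mathcal Y$ are abelian subcategories, and the induced functors $D^*(\mathcal X)\to D^*(\mathcal A)$ and $D^*(\mathcal Y)\to D^*(\mathcal A)$ are fully faithful.
- **(D2)** $\operatorname{Hom}_{D^*(\mathcal A)}(X,Y[n])=0$ for all $X\in\mathcal X$, $Y\in\mathcal Y$ and $n\in\mathbb Z$.
- **(D3)** Every $M\in D^*(\mathcal A)$ lies in a distinguished triangle $U\to M\to V\to U[1]$ with $U\in D^*(\mathcal X)$ and $V\in D^*(\mathcal Y)$.

Consider these conditions on the pair.

- **(a)** $\operatorname{Ext}^n_{\mathcal A}(X,Y)=0$ for all $X\in\mathcal X$, $Y\in\mathcal Y$ and $n\ge0$.
- **(b)** Every $M\in\mathcal A$ lies in an exact sequence
$$0\to Y_M\to X_M\to M\to Y^M\to X^M\to0$$
with $X_M,X^M\in\mathcal X$ and $Y_M,Y^M\in\mathcal Y$.
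- **(c)** Every object embeds in an object $I$ with $X^I=0$.
- **(d)** Every object is a quotient of an object $P$ with $Y_P=0$.
- **(c′)** $X^I=0$ for every injective $I$.
- **(d′)** $Y_P=0$ for every projective $P$.

Given (a) and (b), the last four conditions do not depend on the sequences chosen in (b), by Lemma 1(iii) below and its dual.

**Theorem.** *Let $\mathcal A$ be any abelian category, let $\mathcal X,\mathcal Y$ be subcategories, and let $*\in\{b,+,-,\varnothing\}$.*

1. *The pair $(\mathcal X,\mathcal Y)$ is a $D^*$-decomposition if and only if (a), (b), (c) and (d) hold.*
2. *If $\mathcal A$ has enough projectives and injectives, the pair is a $D^*$-decomposition if and only if (a), (b), (c′) and (d′) hold.*

### Previous work

The "if" direction of part 1, together with part 2, is the main theorem of Chen and Xi [CX, Theorem 1.2]. Pairs satisfying (a) and (b) are the complete Ext-orthogonal pairs of Krause and Šťovíček [KS].

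For sufficiency, Chen and Xi show that the objects with $X^M=0$ form an exact category $\mathcal E$ on which $M\mapsto X_M$ is an exact functor. They derive this functor. They then import an equivalence $D^*(\mathcal E)\simeq D^*(\mathcal A)$ from Keller [K, Theorem 12.1] and, for unbounded complexes, from Positselski [P1, Proposition A.5.6]. This method of proving full faithfulness goes back to Positselski (see [P2, Theorem 6.4]). Bazzoni and Positselski [BP] use the same method for ring epimorphisms.

For the necessity of (c′) and (d′), Chen and Xi use a chain of six results [CX, 3.5–3.7 and 3.9–3.11]. These compute higher Ext groups, determine the projectives of $\mathcal Y$ and the injectives of $\mathcal X$, and apply a criterion of Geigle and Lenzing [GL, Proposition 4.3]. I know of no other proof of the full theorem.

### What is new

- **Sufficiency** needs no exact category, derived functor or derived equivalence. We do not even need $\mathcal E$ to be closed under extensions, or $M\mapsto X_M$ to be exact on it. Instead we observe that one mapping cone has cohomology in both $\mathcal X$ and $\mathcal Y$, and so is acyclic. Full faithfulness can then be read off from fractions.
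- **Necessity** of (c) takes one application of the octahedral axiom, in place of the six results above. No projectives or injectives are involved.
- **The statement is stronger**, since the "only if" direction of part 1 is new. It answers the question left open in [CX, Remark 3.17].

Some elementary ingredients are shared with earlier work, and all of them are proved below. Lemma 1(i) is from [KS, Lemma 2.9], and Lemma 1(ii) follows [CX, Lemma 2.6]. The class $\mathcal E$ and its closure under quotients, the triangles used for (D3), and the deduction of (b) from (D3) appear in [CX]. Lemma 2 is an easy case of a classical resolution lemma (compare [H, Lemma I.4.6]).

### Conventions

We write $C^*(\mathcal A)$ for the category of complexes with boundedness condition $*$. As usual, $D^*(\mathcal A)$ is a full subcategory of $D(\mathcal A)$, and $\operatorname{Ext}^n(M,N)=\operatorname{Hom}_{D(\mathcal A)}(M,N[n])$. "Triangle" means distinguished triangle. We use the calculus of fractions in the following form [W, §§10.3–10.4].

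> **(F)** Every morphism $L\to M$ in $D^*(\mathcal A)$ is of the form $s^{-1}f$, for chain maps $L\xrightarrow{f}N\xleftarrow{s}M$ in $C^*(\mathcal A)$ with $s$ a quasi-isomorphism. A chain map $f\colon L\to M$ is zero in $D^*(\mathcal A)$ if and only if $sf$ is null-homotopic for some such $s$.

"Dually" refers to replacing $(\mathcal A,\mathcal X,\mathcal Y)$ by $(\mathcal A^{\rm op},\mathcal Y^{\rm op},\mathcal X^{\rm op})$. This preserves (a) and (b), and exchanges (c) with (d), (c′) with (d′), and $+$ with $-$.

Condition (a) gives $\mathcal X\cap\mathcal Y=0$, since the identity of an object in the intersection is zero.

## 2. Sufficiency

Call $J\in\mathcal A$ **good** if there is an exact sequence $X\to J\to Y\to0$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. Call a complex good if all its terms are good.

**Lemma 1.** *Assume (a) and (b).*

*(i) Every morphism $X\to M$ with $X\in\mathcal X$ factors uniquely through $X_M\to M$.*

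*(ii) $\mathcal X$ and $\mathcal Y$ are abelian subcategories closed under extensions.*

*(iii) An object $M$ is good if and only if $X^M=0$. Quotients and finite direct sums of good objects are good.*

*Proof.* (i) Let $T$ be the image of $X_M\to M$, and consider
$$\operatorname{Hom}(X,X_M)\to\operatorname{Hom}(X,T)\to\operatorname{Hom}(X,M).$$
The first map is bijective because $\operatorname{Hom}(X,Y_M)=0=\operatorname{Ext}^1(X,Y_M)$. The second is bijective because $\operatorname{Hom}(X,Y^M)=0$.

(ii) We first show that $\operatorname{Hom}(M,\mathcal Y)=0=\operatorname{Ext}^1(M,\mathcal Y)$ implies $M\in\mathcal X$. For such an $M$, the sequence $0\to Y_M\to X_M\to M\to0$ is exact and splits. The retraction $X_M\to Y_M$ is zero by (a), so $Y_M=0$ and $M\cong X_M$.

Thus $\mathcal X$ consists exactly of the objects $M$ with $\operatorname{Ext}^n(M,\mathcal Y)=0$ for all $n$. So it contains $0$, and if it contains two terms of a short exact sequence, it contains the third.

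Now let $f\colon X\to X'$ be a morphism in $\mathcal X$, and let $Y\in\mathcal Y$. As quotients of $X$ and $X'$, the objects $\operatorname{Im}f$ and $\operatorname{Coker}f$ have no nonzero maps to $Y$. Hence both ends of the exact sequence
$$\operatorname{Hom}(\operatorname{Im}f,Y)\to\operatorname{Ext}^1(\operatorname{Coker}f,Y)\to\operatorname{Ext}^1(X',Y)$$
vanish, and $\operatorname{Coker}f\in\mathcal X$. The two-out-of-three property then gives $\operatorname{Im}f\in\mathcal X$ and $\operatorname{Ker}f\in\mathcal X$. The proof for $\mathcal Y$ is dual.

(iii) Clearly $X^M=0$ implies that $M$ is good, and finite sums of good objects are good by (ii). It remains to show that $X^M=0$ whenever $M$ is a quotient of a good object $J$. Take an exact sequence $X\to J\to Y\to0$ as in the definition. By (a), the composite $J\twoheadrightarrow M\to Y^M$ factors as $J\twoheadrightarrow Y\xrightarrow{g}Y^M$. So $X^M\cong\operatorname{Coker}g$ lies in $\mathcal X\cap\mathcal Y=0$. ∎

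**Lemma 2.** *Assume (a), (b) and (c). Every $M\in C^*(\mathcal A)$ admits a quasi-isomorphism $M\to I$ to a good complex $I\in C^*(\mathcal A)$.*

*Proof.* Embed each $M^n$ in a good object $J^n$, taking $J^n=0$ when $M^n=0$. For a graded object $G$, let $FG$ be the acyclic complex with
$$(FG)^n=G^n\oplus G^{n-1},\qquad d(x,y)=(0,x).$$
The chain map $FM\to M$, $(x,y)\mapsto x+dy$, is an epimorphism. Let $K\subseteq FM\subseteq FJ$ be its kernel, and put $I=FJ/K$. Then $I$ lies in $C^*(\mathcal A)$ and is good by Lemma 1(iii). The inclusion $M\cong FM/K\to I$ has the acyclic cokernel $F(J/M)$. ∎

**Proof that (a)–(d) imply (D1)–(D3).** Condition (D2) is (a), since negative Ext groups vanish.

By Lemma 1(i), $rM:=X_M$ defines an additive functor $r\colon\mathcal A\to\mathcal X$ with a natural map $e\colon rM\to M$. On $\mathcal X$ we may take both $r$ and $e$ to be the identity. We apply them to complexes term by term.

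Let $I\in C^*(\mathcal A)$ be good, and let $C$ be the cone of $e\colon rI\to I$. There are triangles
$$rI\xrightarrow{\ e\ }I\to C\to rI[1],\tag{1}$$
$$(\operatorname{Ker}e)[1]\to C\to\operatorname{Coker}e\to(\operatorname{Ker}e)[2].\tag{2}$$
The second comes from the octahedral axiom for $rI\twoheadrightarrow\operatorname{Im}e\hookrightarrow I$. Since $I$ is good, $\operatorname{Ker}e$ and $\operatorname{Coker}e$ have terms $Y_{I^n}$ and $Y^{I^n}$, so both lie in $C^*(\mathcal Y)$.

By Lemma 1(ii) and the long exact sequence, if two vertices of a triangle have cohomology in $\mathcal Y$, so does the third. The same holds for $\mathcal X$. In particular, (2) shows that *$C$ has cohomology in $\mathcal Y$.*

*Key step.* Let $s\colon U\to I$ be a quasi-isomorphism with $U\in C^*(\mathcal X)$ and $I$ good. Then $rI$ and $I$ have cohomology in $\mathcal X$, and by (1) so does $C$. Since $\mathcal X\cap\mathcal Y=0$, the complex $C$ is acyclic, so $e$ is a quasi-isomorphism. As $s=e\circ rs$, we conclude that
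$$rs\colon U\to rI\ \text{ is a quasi-isomorphism in }C^*(\mathcal X).\tag{3}$$

*Fullness.* Let $U',U\in C^*(\mathcal X)$. By (F) and Lemma 2, any morphism $U'\to U$ in $D^*(\mathcal A)$ is a fraction $U'\xrightarrow{f}I\xleftarrow{s}U$ with $I$ good. Then
$$s^{-1}f=(e\circ rs)^{-1}(e\circ rf)=(rs)^{-1}(rf),$$
and by (3) this comes from $D^*(\mathcal X)$.

*Faithfulness.* Every morphism in $D^*(\mathcal X)$ is a chain map followed by an isomorphism. So it suffices to consider a chain map $f\colon U'\to U$ that vanishes in $D^*(\mathcal A)$. By (F) and Lemma 2, $sf$ is null-homotopic for some quasi-isomorphism $s\colon U\to I$ with $I$ good. Applying $r$ to the homotopy shows that $(rs)f$ is null-homotopic. By (3), $f=0$ in $D^*(\mathcal X)$.

Dually, (d) makes $D^*(\mathcal Y)\to D^*(\mathcal A)$ fully faithful. With Lemma 1(ii), this proves (D1).

*The decomposition.* By Lemma 2, it suffices to prove (D3) for a good complex $I$. By (D1), the last map in (2) comes from $D^*(\mathcal Y)$. Hence $C$ is isomorphic to an object of $D^*(\mathcal Y)$, and (1) is the required triangle. ∎

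## 3. Necessity

**Proof that (D1)–(D3) imply (a)–(d).** Condition (a) follows from (D2). Given $M\in\mathcal A$, choose a triangle
$$U\to M\to V\to U[1]$$
with $U\in C^*(\mathcal X)$ and $V\in C^*(\mathcal Y)$. Its cohomology sequence
$$0\to H^{-1}V\to H^0U\to M\to H^0V\to H^1U\to0$$
proves (b), since $\mathcal X$ and $\mathcal Y$ are abelian subcategories.

To prove (c), we kill $H^1U$. Let $Z=\operatorname{Ker}(d\colon U^1\to U^2)$, which lies in $\mathcal X$. The inclusion $Z[-1]\to U$ is a chain map that induces an epimorphism on $H^1$. Its cone $U'$ therefore lies in $C^*(\mathcal X)$ and has $H^1U'=0$. The octahedral axiom for $Z[-1]\to U\to M$ gives an object $I\in D^*(\mathcal A)$ and triangles
$$M\to I\to Z\to M[1],\qquad U'\to I\to V\to U'[1].$$
By the first triangle, $I$ has cohomology only in degree $0$, so we may regard it as an object of $\mathcal A$, and $0\to M\to I\to Z\to0$ is exact. The second gives an exact sequence
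$$H^0U'\to I\to H^0V\to H^1U'=0.$$
Thus $I$ is good, and $X^I=0$ by Lemma 1(iii). This proves (c), and (d) is dual. Part 1 of the Theorem is proved. ∎

**Proof of part 2.** Assume (a) and (b). If (c) holds, every injective object is a direct summand of a good object, so (c′) holds by Lemma 1(iii). If there are enough injectives, (c′) implies (c). Dually, (d) and (d′) are equivalent when there are enough projectives. So part 2 follows from part 1. ∎

## 4. Consequences

**Corollary.** *The following hold in every abelian category $\mathcal A$.*

1. *The notions of $D^b$-, $D^+$-, $D^-$- and $D$-decomposition coincide.*
2. *Full faithfulness in (D1) follows from the rest of the definition.*
3. *If $(\mathcal X,\mathcal Y)$ is a $D^*$-decomposition, then $\operatorname{Hom}_{D^*(\mathcal A)}(U,V)=0$ for all $U\in C^*(\mathcal X)$ and $V\in C^*(\mathcal Y)$. Hence $D^*(\mathcal X)$ and $D^*(\mathcal Y)$ form a semi-orthogonal decomposition of $D^*(\mathcal A)$.*

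*Proof.* The first statement holds because (a)–(d) do not involve $*$. The second holds because Section 3 never uses full faithfulness.

For the third, write a morphism as a fraction $U\xrightarrow{f}I\xleftarrow{s}V$ with $I$ good. In triangle (1), both $I$ and $C$ have cohomology in $\mathcal Y$. So $rI$ has cohomology in $\mathcal X\cap\mathcal Y=0$, and $f=e\circ rf$ factors through an acyclic complex. ∎

The first statement answers the question in [CX, Remark 3.17]. The second parallels the theorem of Chen, Han and Zhou [CHZ] that a dense realization functor of a bounded t-structure is fully faithful. The third was proved in [CX, Proposition 3.15] under the additional assumption that $\mathcal A$ has exact products and exact coproducts.
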